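\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\def\CC{\mathbb C}
\def\OO{\mathbb O}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\JO{{\mathcal J}_3(\OO)}
\def\JZ{{\mathcal J}_2(\OO)}
\def\hT{\widehat{T}}
\def\e{\varepsilon}
\def\g{\gamma}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Cubic secant varieties and the Cayley plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the secant variety of a smooth complex projective variety $X$ is a cubic
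hypersurface, and that the secant defect of $X$ is at least five. We prove that this cubic
is the pull-back of the Cartan cubic by a linear map, which sends $X$ into the Cayley plane
$\OO\PP^2$. In particular the defect is at most eight. This answers a question of
Lazarsfeld and Van de Ven in the case of cubics, in every dimension and with no hypothesis
on the entry loci.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the Cayley plane is the only source of cubic secant varieties
with large defect.

Let $X\subset\PP^N$ be a smooth variety\footnote{All varieties are complex. We always suppose
that $X$ is irreducible and spans $\PP^N$.} of dimension $n$, whose secant variety $\Sec(X)$
is not the whole of $\PP^N$. Its {\it secant defect} is $\delta=2n+1-\dim\Sec(X)$. Zak proved
that $\delta\le n/2$, and that equality holds only for the four Severi varieties \cite{zak}.
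The largest one is the Cayley plane $\OO\PP^2\subset\PP^{26}$, for which $\delta=8$. No
example with a greater defect is known, and Lazarsfeld and Van de Ven asked whether $\delta$
can be arbitrarily large \cite[\S 1f]{LV}. We refer to \cite[\S 3]{nash2} for a recent account.

This question has mostly been studied under a hypothesis on the entry loci. When these are
unions of quadrics, $n-\delta$ is divisible by $2^{\lfloor(\delta-1)/2\rfloor}$. This is
Russo's divisibility theorem \cite{russo}. Nash recovered it from K-theory \cite{nash1}, and
related it \cite{nash2} to the Clifford modules found by Landsberg \cite{landsberg}. It does
not bound $\delta$ independently of $n$.

We shall suppose instead that $\Sec(X)$ is a {\it cubic hypersurface}, as it is for the Severi
varieties. This is the codimension one case of the secant varieties of minimal degree of
Ciliberto and Russo \cite{CR}; in higher codimension those are determinantal, by the work of
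Choe and Kwak \cite{CK}. Cubics with degenerate Gauss map have been studied by Furukawa
\cite{furukawa}. The four Severi cubics have been characterized by Hwang \cite{hwang} and by Fu,
Jeong and Zak \cite{FJZ}, under hypotheses on the Hessian, the singular locus and the
infinitesimal automorphisms. We make no hypothesis of that kind. Our result, Theorem
\ref{main}, is the following.

\smallskip
{\it If $\Sec(X)$ is a cubic hypersurface and $\delta\ge 5$, there is a linear map
$\pi:\CC^{N+1}\to\JO$ to the exceptional Jordan algebra such that $\det\circ\,\pi$ is an equation
of $\Sec(X)$, and $\pi$ sends the cone over $X$ into the cone over $\OO\PP^2$. Moreover
$\delta\le 8$.}
\smallskip

There are many such varieties. A general linear section of $\OO\PP^2$ of codimension $k\le 3$
has defect $8-k$. A general hypersurface of degree $d\ge 2$ cuts on $\OO\PP^2$ a variety of
defect $6$, and on the cone over $\OO\PP^2$ in $\PP^{27}$ a variety of defect $7$. For $d$ large
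the last two are of general type, so that the usual study of lines and conics on $X$ is not
available. We do not settle the question of Lazarsfeld and Van de Ven for secant varieties of
higher degree or codimension, and we prove nothing for $\delta\le 4$.

A general Gauss fibre of the cubic carries a quadric and a Clifford module, of dimension $2r$
say. We let this fibre move over a complete curve, and use the smoothness of $X$ to show that the
module never degenerates. This gives the second Chern character of a natural vector bundle on an
open subset of $X$, and Barth's theorem then forces $r=8$. The use of tangent loci together with
Barth's theorem comes from \cite{nash1}, where a single tangent locus is considered; a Chern
character computation in a similar spirit, for dual varieties, appears in \cite{fedorov}. In the
last section we rebuild the cubic from its Clifford module.

\section{The Cartan cubic}

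We use the same letter for a quadratic form and its polarization, so that $Q(u,u)=Q(u)$.

Let $\OO$ be the algebra of complex octonions. We cut a Hermitian matrix of order three into its
upper left block $w\in W=\JZ$, the two other off-diagonal entries $\psi\in\Delta=\OO\oplus\OO$,
and the last diagonal entry $c$. The Cartan cubic is then
$$\det(w,\psi,c)=c\,Q_W(w)+\g(w)(\psi,\psi).$$
Here $Q_W$ is the determinant of $\JZ$, a nondegenerate quadratic form in ten variables, and
$\g:W\to\Sym^2\Delta^*$ is the Clifford multiplication on the half-spin representation $\Delta$
of ${\rm Spin}_{10}$. The singular locus of this cubic is the cone $\widehat Y$ over the Cayley
plane, which has codimension ten.

Define a quadratic map $\nu:\Delta\to W$ by $Q_W(\nu(\psi),w)=\g(w)(\psi,\psi)$. We shall use
the following classical facts (see \cite{igusa}, \cite[\S\S 3, 4]{IM}).
\begin{enumerate}
\item[(a)] The set $\nu^{-1}(0)$ is the cone over the spinor variety, of dimension $11$. Its
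complement is one orbit of ${\rm Spin}_{10}$, which $\nu$ maps onto the set of nonzero isotropic
vectors.
\item[(b)] If $w\ne 0$ is isotropic, $\ker\g(w)$ has dimension eight and contains $\nu^{-1}(w)$.
On this space $\nu(\psi)=q_w(\psi)w$, for a nondegenerate quadratic form $q_w$.
\item[(c)] A linear space contained in $\OO\PP^2$ has dimension at most five.
\end{enumerate}

\begin{lemm}\label{ideal}
Let $W'\subset W$ be a subspace on which $Q_W$ has rank at least seven. Then $\nu^{-1}(W')$ is
irreducible, and its ideal is generated by the quadrics $\g(w)(\psi,\psi)$, for
$w\in W'^{\perp}$.
\end{lemm}

\begin{proof}
Let $j\le 3$ be the codimension of $W'$. The scheme $\nu^{-1}(W')$ is defined by $j$ such
quadrics, so its components have dimension at least $13$ and none is contained in $\nu^{-1}(0)$.
Outside $\nu^{-1}(0)$ it is smooth, with irreducible seven-dimensional fibres, over the integral
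quadric of nonzero isotropic vectors of $W'$. It is therefore an irreducible and generically
reduced complete intersection, hence it is reduced.
\end{proof}

Let $\Lambda$ be a vector space with a quadratic form $Q$ of rank at least three, and let $E\ne 0$
be another vector space. A linear map $A:\Lambda\to\Sym^2E^*\subset\Hom(E,E^*)$ is a {\it Clifford
system} if there is a linear map $A':\Lambda\to\Hom(E^*,E)$ such that
\begin{equation}\label{mf}
A(u)A'(u)=Q(u)\,{\rm id},\qquad u\in\Lambda.
\end{equation}
For example $\g$ is a Clifford system. Since $Q$ is irreducible, the {\it size} $\dim E$ is an even
number $2r$, and $\det A$ and $\det A'$ are nonzero multiples of $Q^r$. At a smooth point $x$ of
the quadric $Q=0$, both $A(x)$ and $A'(x)$ thus have corank at most $r$. Their product is zero, so
both have rank $r$.

Choose $p$ with $Q(p)=1$. For $u\in p^{\perp}$, the operator $e(u)=A(p)^{-1}A(u)$ is self-adjoint
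for the form $A(p)$, and by polarizing (\ref{mf}) we get $e(u)^2=-Q(u)$. In particular, if the
smooth point $x$ is orthogonal to $p$, then $\ker A(x)=\im e(x)$ is isotropic for $A(p)$.

\begin{lemm}\label{cliff}
Let $A$ be a Clifford system.
\begin{enumerate}
\item[(i)] If $\rk Q\ge 5$, its size is divisible by eight.
\item[(ii)] If $\rk Q\ge 7$ and the size is sixteen, there are a linear map $\iota:\Lambda\to W$
and an identification $E=\Delta$ such that $Q=Q_W\circ\iota$ and $A=\g\circ\iota$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take a nondegenerate subspace $U\subset p^{\perp}$ of dimension $2k$, with $k=2$ in the first case
and $k=3$ in the second. Its Clifford algebra is $\End(S)$, where $\dim S=2^k$, so that
$E=S\otimes M$. On this algebra the adjunction defined by $A(p)$ is the anti-automorphism fixing
$U$. Its fixed space is the sum of the $\wedge^iU$ for $i\equiv 0,1 \pmod 4$, of dimension $6$ for
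$k=2$ and $28$ for $k=3$. So it is the adjunction of a symplectic form on $S$, and $A(p)$ is the
product of this form with a symplectic form on $M$. Hence $\dim M$ is even, which proves (i).

In case (ii), $\dim M=2$. If $u$ is orthogonal to $p$ and $U$, then $e(u)$ anticommutes with
$e(U)$, so $e(u)=\omega\otimes m$, where $\omega$ is the volume element. As $\omega$ is
skew-adjoint, so is $m$; that is, $m\in\mathfrak{sl}(M)$. Thus $A$ takes its values in the
ten-dimensional space
$$W_1=A(p)\big(\CC\oplus e(U)\oplus\omega\otimes\mathfrak{sl}(M)\big).$$
The elements $e$ of $e(U)\oplus\omega\otimes\mathfrak{sl}(M)$ have scalar square, and $Q$ is the
pull-back of the quadratic form $A(p)(\lambda+e)\mapsto\lambda^2-e^2$ on $W_1$. Up to isomorphism,
$E$, $W_1$ and this form do not depend on the system we started from. Starting from $\g$, which is
injective, we identify them with $\Delta$, $W$ and $Q_W$.
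\end{proof}

The next lemma will be applied to limits of Clifford systems.

\begin{lemm}\label{limit}
Let $A:\Lambda\to\Sym^2E^*$ be a linear map, where $\dim E=2r$ is a positive multiple of eight.
Suppose that $\rk A(u)\le r$ on a quadric $Q=0$ of rank at least five, and that the general $A(u)$
has corank one or two. Then the $A(u)$ have a common nonzero kernel vector.
\end{lemm}

\begin{proof}
Let $k$ be the generic corank, and let $\kappa(u)\in\wedge^kE$ be the Pl\"ucker vector of the
kernel, written with coprime polynomial entries. The matrix of minors of order $2r-k$ of $A(u)$ is
a polynomial multiple of $\kappa(u)\otimes\kappa(u)$. It has degree $2r-k$ and is divisible by
$Q^{r-k}$, so $2\deg\kappa\le k$. If $\kappa$ is constant we are done. Otherwise $k=2$ and $\kappa$
is linear. Its image is a linear space of decomposable bivectors. So either the kernels have a
common vector, or this image is $\wedge^2P$ for a three-dimensional $P\subset E$.

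We exclude the second case. There, the general kernel is the kernel of a form $\ell(u)\in P^*$,
where $\ell:\Lambda\to P^*$ is linear and surjective. Since $A$ is linear,
$$A(u)\psi=\ell(u)(\psi)\,\eta,\qquad\psi\in P,$$
for a constant nonzero $\eta\in E^*$. The symmetry of $A(u)$ forces $\eta(P)=0$. So $A(u)$ induces a
form $\bar A(u)$ on $\ker\eta/P$, a space of dimension $2r-4$, and $\rk A(u)=\rk\bar A(u)+2$ when
$\ell(u)\ne 0$. Therefore $\bar A$ is generically invertible and has corank at least $r-2$ on the
quadric. Its determinant is a constant multiple of $Q^{r-2}$, and its adjugate is divisible by
$Q^{r-3}$. This makes $\bar A$ a Clifford system of size $2r-4$, against Lemma \ref{cliff}(i).
\end{proof}

\section{The Gauss fibres of a secant cubic}

From now on $X\subset\PP V=\PP^N$ is smooth, $Z=\Sec(X)$ is a cubic hypersurface, and
$$\delta=2n+2-N\ge 5.$$
We denote a point and a vector representing it by the same letter, and affine tangent spaces by
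$\hT$. Let $F$ be the symmetric trilinear form defining $Z$. We put $f(v)=\frac13F(v,v,v)$, and
write $F_v:V\to V^*$ for the Hessian map $F(v,\cdot,\cdot)$.

Since $Z$ contains the secant lines, $F(x,x,y)=0$ for $x,y\in X$, and these $y$ span $V$. We
differentiate twice and obtain, for $x\in X$ and $w,w'\in\hT_xX$,
\begin{equation}\label{sing}
F_x(x)=0,\qquad F_x(w)=0,\qquad F_x(II(w,w'))=-F_w(w').
\end{equation}
Here $II(w,w')\in V/\hT_xX$ is the second fundamental form. In particular $Z$ is singular along $X$.

On the other hand $Z$ is smooth in codimension one. Indeed, a general plane section of $Z$ is an
irreducible cubic, which has at most one singular point. A divisor of singular points would
therefore be a linear space. Its join with a point of $X$ outside it would be a hyperplane contained
in $Z$, which is absurd.

At a smooth point $p$ of $Z$, the tangent space $\hT_pZ$ is the kernel of $H_p=F(p,p,\cdot)$. For
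$p$ general, let $\Lambda_p$ be the kernel of the bilinear form $F_p$ restricted to $\hT_pZ$. By
biduality, $\PP\Lambda_p$ is the fibre of the Gauss map through $p$, and $\Lambda_p^{\perp}$ is the
affine tangent space at $H_p$ to the dual variety. The tangent hyperplane being constant along this
fibre, there is a quadratic form $Q_p$ on $\Lambda_p$ such that
\begin{equation}\label{gauss}
F(u,u',\cdot)=Q_p(u,u')H_p,\qquad u,u'\in\Lambda_p .
\end{equation}
Note that $Q_p(p)=1$. We drop the index $p$ when this causes no confusion. By (\ref{gauss}), for
$u\in\Lambda$ the form $F_u$ induces a symmetric form $A(u)$ on
$$E=\hT_pZ/\Lambda\ne 0.$$
In a splitting $V=\Lambda\oplus E\oplus\CC$, the form $F_u$ pairs $\Lambda$ only with the last
factor, through $Q(u,\cdot)$. Hence
\begin{equation}\label{rank}
\rk F_u=\rk A(u)+2\qquad\text{if } Q(u,\cdot)\ne 0.
\end{equation}

\begin{lemm}\label{system}
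For $p$ general, $A$ satisfies an identity {\rm (\ref{mf})}. If moreover $\rk Q\ge 3$ and
$\dim E=2r$, then at every smooth point $x\in\Lambda$ of the quadric $Q=0$, the singular locus of
$f$ is smooth of codimension $r+2$ in $V$.
\end{lemm}

\begin{proof}
Move $H_p$ on the dual variety, with velocity $\xi\in\Lambda^{\perp}/\CC H_p=E^*$. Then $\Lambda$
moves too, and a vector $u\in\Lambda$ gets a velocity $\dot u\in V/\Lambda$, bilinear in $u$ and
$\xi$. It belongs to $E$, because $H_p(\dot u)=-\xi(u)=0$. We differentiate (\ref{gauss}) and
restrict to $\hT_pZ$. This gives $2A(u)\dot u=Q(u)\xi$, which is (\ref{mf}) with
$A'(u)\xi=2\dot u$.

The quadrics $Q_p=0$ are contained in the singular locus of $f$, by (\ref{gauss}). When $p$ moves,
the velocities at $x$ of their points include the hyperplane $x^{\perp}$ of $\Lambda$, and project
onto $\im A'(x)\subset E$. So the singular locus has dimension at least
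$\dim\Lambda-1+r=\dim V-r-2$ at $x$. By (\ref{rank}), this is the dimension of its Zariski tangent
space $\ker F_x$.
\end{proof}

\section{How does a Gauss fibre degenerate ?}

The spaces $\Lambda_p$ extend to a subbundle of $V$ over an open set $Z^0$ of smooth points of $Z$,
whose complement has codimension at least two. By continuity $p\in\Lambda_p\subset\hT_pZ$, and
(\ref{gauss}) and (\ref{rank}) hold, everywhere on $Z^0$. So $Q$, $E$ and $A$ are defined there.

Consider the smooth variety
$$\cT=\{(x,p)\in X\times\PP V,\; p\in\hT_xX\},$$
of dimension $2n$. Since $\delta>0$, the second projection $\tau$ maps $\cT$ onto $Z$, by the
theorem of Fulton and Hansen \cite{FH}. The fibre $\Phi_p\subset X$ is the {\it tangent locus} of
$p$. The image of the differential of $\tau$ at $(x,p)$ is, in affine terms,
$$I_{x,p}=\hT_xX+II(p,\hT_xX).$$

Let $C$ be the curve cut on $Z$ by a general plane. It is smooth and contained in $Z^0$. By the
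Bertini theorems $\tau$ is transverse to $C$, and $\cT_C=\tau^{-1}(C)$ is smooth and irreducible of
dimension $\delta$. Thus for {\it every} $p\in C$, the locus $\Phi_p$ has pure dimension $\delta-1$,
and $I_{x,p}$ has codimension at most one in $\hT_pZ$.

For $x\in\Phi_p$ we have $F_p(x)=F_x(x)=0$ by (\ref{sing}). So $x\in\Lambda_p$ if $p$ is general,
and then for every $p\in C$ by continuity. Moreover $Q_p(x)=Q_p(x,p)=0$.

\begin{lemm}\label{vertex}
For every $p\in C$, the tangent locus $\Phi_p$ meets the vertex of $Q_p$ in a finite set, and
$\rk Q_p\ge\delta+1$. For $p$ general this set is empty, and $\rk Q_p\ge\delta+2$.
\end{lemm}

\begin{proof}
Fix $p$, a local parameter $\e$ on $C$ at $p$, a local lift of $C$ to $V$ and a local trivialization
of $\Lambda$. We get quadratic forms $Q_p+\e\dot Q+\cdots$ on a fixed vector space.

Let $x\in\Phi_p$, and let $j$ be a local parametrization of the cone over $X$, with $j(0)=x$ and
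$dj_0(w_0)=p$. We can write
$$j(a\pm tw)=k(a,w,s)\pm t\,m(a,w,s),\qquad s=t^2,$$
where $k$ and $m$ are holomorphic near $(0,w_0,0)$. The map $m$ takes its values in the cone over
$Z$. For $s=0$ it is $dj_a(w)$, the affine version of $\tau$. So the inverse image $\cW$ by $m$ of
the cone over $C$ is a smooth germ, on which $s$ is a submersion and $\e$ is not constant.

Both vectors $k\pm tm$ are singular points of $f$, hence
$$F(k,m,\cdot)=0,\qquad F(k,k,\cdot)+sF(m,m,\cdot)=0.$$
The first identity shows that $k\in\Lambda_m$ at a general point of $\cW$, hence on all of $\cW$.
The second then reads $Q(k)+sQ(m)=0$. We differentiate it along a tangent vector to $\cW$ with
$\dot s=1$:
$$2Q_p(x,\dot k)+\dot\e\,\dot Q(x)+1=0.$$
If $x$ belongs to the vertex of $Q_p$, we conclude that $\dot Q(x)\ne 0$. A projective set on which
a quadratic form has no zero is finite. If $p$ is general, $\tau$ is a submersion along $\Phi_p$; we
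can then take $\dot\e=0$, and $x$ cannot be in the vertex.

Finally, the projection from the vertex sends $\Phi_p$ to a quadric of dimension $\rk Q_p-3$, since
$\Phi_p$ is isotropic and orthogonal to $p$. It is a finite morphism on $\Phi_p$ for $p$ general,
and on a general hyperplane section of $\Phi_p$ for every $p$. This gives the two bounds.
\end{proof}

For $p$ general, $A$ is therefore a Clifford system and $\rk Q\ge 7$. We denote its size by $2r$. It
is a multiple of eight by Lemma \ref{cliff}.

Now we bring in the topology of $X$. The projection from a point outside $Z$ embeds $X$ in
$\PP^{N-1}$. By Barth's theorem \cite{barth}, $X$ has the same rational cohomology as projective
space in degrees at most $2n-(N-1)=\delta-1$. If $h$ is the hyperplane class, we get
\begin{equation}\label{barth}
H^2(X,\QQ)=\QQ h,\qquad H^4(X,\QQ)=\QQ h^2.
\end{equation}

\begin{lemm}\label{codim}
The map $F_x$ has rank $r+2$ outside a closed subset $B\subset X$ of codimension at least three.
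\end{lemm}

\begin{proof}
If $p$ is general in $Z$, then $\rk F_x=r+2$ for all $x\in\Phi_p$, by Lemma \ref{vertex} and
(\ref{rank}). These tangent loci cover a dense subset of $X$, so $r+2$ is the generic rank, and the
locus $B$ of smaller rank misses $\Phi_p$. But by (\ref{barth}), a subvariety of codimension one or
two has positive intersection with $\Phi_p$, whose dimension is at least four.
\end{proof}

Let $U\subset\cT_C$ be the set of pairs $(x,p)$ such that $x$ is neither in $B$ nor in the vertex of
$Q_p$. Since $C$ is general, the complement of $U$ has codimension at least three. On $U$ the form
$A(x)$ has rank $r$ by (\ref{rank}), and we get two vector bundles of rank $r$,
$$K=\ker A(x)\subset E,\qquad G=E/K.$$
Note that $G^*=\im A(x)$. We have seen in section 2 that $K$ is isotropic for $A(p)$ when $p$ is
general. This remains true on all of $U$, so $A(p)$ induces at each point a map
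$$\phi:K\to G^*.$$
The form $A(p)$ is nondegenerate if and only if $\phi$ is invertible, and its corank is at most
twice that of $\phi$.

\begin{prop}\label{nondeg}
The form $A(p)$ is nondegenerate for every $p\in C$.
\end{prop}

\begin{proof}
Suppose that $A(p)$ is degenerate. This condition defines a divisor in $Z^0$. Since $C$ is general,
$p$ is a general point of some component $Z_1$ of that divisor. Let $\Phi$ be a component of
$\Phi_p$, and let $(x,p)\in U$ with $x\in\Phi$.

Denote by $\bar I$ the image of $I_{x,p}$ in $E$; it has codimension at most one. By (\ref{sing}),
the image of $\hT_xX$ in $E$ is contained in $K$, and
$$A(x)\bar I\subset A(p)K=\im\phi .$$
The left hand side has dimension at least $r-1$, while $\phi$ is not surjective. So $\phi$ has
corank exactly one, $\bar I$ is a hyperplane containing $K$, and $\im\phi=A(x)\bar I$. In
particular $I_{x,p}$ is a hyperplane of $\hT_pZ$.

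This hyperplane does not depend on $x$. Indeed, $\Phi$ is a component of the general fibre of a
divisor of $\cT$ dominating $Z_1$. By generic smoothness, $I_{x,p}$ contains $\hT_pZ_1$ for $x$
general in $\Phi$. So it is equal to $\hT_pZ_1$, and by continuity this holds on $\Phi\cap U$.

The complement of $U$ has codimension at least two in $\Phi$, so we can choose a complete curve
$D\subset\Phi\cap U$. On $D$ the bundle $E$ is trivial, hence $K$ and $G^*$ have the same degree.
The line bundles $\ker\phi$ and ${\rm coker}\,\phi$ must then have the same degree as well. But
$A(x)$ identifies the cokernel with $(E/\bar I)\otimes\cO_D(-1)$. Therefore
\begin{equation}\label{neg}
\deg\ker\phi<0.
\end{equation}

Now consider the whole linear map $A$ on $\Lambda_p$. By continuity $\rk A(u)\le r$ on the quadric
$Q_p=0$, and $\det A(u)=Q_p(u)^r\det A(p)=0$ for all $u$. The form $A(p)$ has corank at most two,
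and $\rk Q_p\ge 6$ by Lemma \ref{vertex}. So Lemma \ref{limit} provides a nonzero vector of $E$
killed by every $A(u)$. It is a nowhere vanishing section of $\ker\phi$ on $D$, and this
contradicts (\ref{neg}).
\end{proof}

\section{Chern classes of the Hessian bundle}

The spaces $V/\ker F_x$ form a vector bundle $\cM$ of rank $r+2$ on $X-B$. We call it the
{\it Hessian bundle}. We shall compute its second Chern character on $U$, in rational cohomology.
Let $\zeta$ be the pull-back of the hyperplane class of $C$, so that $\zeta^2=0$. The vectors $x$,
$p$ and $H_p$ generate the line bundles $\cO(-h)$, $\cO(-\zeta)$ and $\cO(-2\zeta)$.

On $U$ the image of $F_x$ contains $H_p$ by (\ref{gauss}), so $\ker F_x\subset\hT_pZ$. The flag
$\Lambda\subset\hT_pZ\subset V$ induces a filtration of $\cM$, whose graded pieces are
$$\Lambda/x^{\perp}=\cO(h-2\zeta),\qquad G,\qquad V/\hT_pZ=\cO(2\zeta).$$
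By Proposition \ref{nondeg}, the maps $A(p)$, $\phi$ and $A(x)$ give isomorphisms
$$E(-\zeta)\simeq E^*,\qquad K(-\zeta)\simeq G^*,\qquad G(-h)\simeq G^*.$$
Since $E$ comes from the curve $C$, the first one shows that $\ch(E)=2r+r\zeta$. The other two show
that $K\simeq G(\zeta-h)$. Therefore
$$\ch(G)=\frac{2r+r\zeta}{1+e^{\zeta-h}}=(2r+r\zeta)\Big(\frac12+\frac{h-\zeta}{4}+\cdots\Big),$$
where the dots have degree at least three. So $\ch_2(G)=\frac r4h\zeta$, and
\begin{equation}\label{ch2}
\ch_2(\cM)=\frac12h^2+\Big(\frac r4-2\Big)h\zeta\qquad\text{in } H^4(U,\QQ).
\end{equation}

\begin{prop}\label{eight}
The Clifford system of a general Gauss fibre has size $16$.
\end{prop}

\begin{proof}
Removing a closed subset of codimension at least three from a smooth variety does not change $H^4$.
By Lemma \ref{codim} and (\ref{barth}), we thus have $\ch_2(\cM)=\lambda h^2$ on $X-B$, for some
rational $\lambda$. Comparing with (\ref{ch2}), we get
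$$\Big(\lambda-\frac12\Big)h^2=\Big(\frac r4-2\Big)h\zeta$$
on $U$, hence on the projective variety $\cT_C$. The number $h^{\delta-1}\zeta$ is positive, since
$h$ is ample on the fibres $\Phi_p$. Multiplying by $h^{\delta-3}\zeta$ we obtain
$\lambda=\frac12$. Multiplying then by $h^{\delta-2}$ we obtain $r=8$.
\end{proof}

This can be checked on the Cayley plane, where $\cM=\cN(-1)$ is the twisted normal bundle. Iliev and
Manivel found $c_1(\cN)=15h$ and $c_2(\cN)=102h^2$ \cite[\S 7]{IM}, and these values do give
$\ch_2(\cN(-1))=\frac12h^2$. The bound $\delta\ge 5$ cannot be lowered in the proposition: the
Grassmannian of lines in $\PP^5$ has $\delta=4$ and $r=4$.

\section{The final identification}

Fix a general point $p$ of $Z$. By Proposition \ref{eight} and Lemma \ref{cliff}(ii), we can suppose
that $E=\Delta$, $Q=Q_W\circ\iota$ and $A=\g\circ\iota$, for a linear map $\iota:\Lambda\to W$. Let
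$W'$ be the image of $\iota$.

Choose a splitting $V=\Lambda\oplus\Delta\oplus\CC$, with coordinates $(u,\psi,c)$ and $c=H_p$. We
give them the weights $0$, $1$ and $2$. By (\ref{gauss}), the component of lowest weight of $f$ is
$$f^0=c\,Q(u)+A(u)(\psi,\psi)=\det(\iota u,\psi,c).$$
We look for a linear map $\pi:V\to\JO$ of the form
\begin{equation}\label{pi}
\pi(u,\psi,c)=(\iota u+\ell(\psi)+cw_0,\;\psi,\;c),
\end{equation}
with $\ell\in\Hom(\Delta,W)$ and $w_0\in W$. For any such map, the component of lowest weight of
$\det\circ\,\pi$ is again $f^0$, and those of weights three and four are
\begin{gather}
\label{w3} 2c\,Q_W(\iota u,\ell\psi)+\g(\ell\psi)(\psi,\psi),\\
\label{w4} 2c^2Q_W(\iota u,w_0)+c\,\g(w_0)(\psi,\psi)+c\,Q_W(\ell\psi).
\end{gather}

Let $Y^0\subset V$ be the set of triples $(u,\psi,c)$ such that $u$ is a smooth point of the quadric
$Q=0$, and
$$\g(\iota u)\psi=0,\qquad\nu(\psi)+2c\,\iota u=0.$$
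It is contained in the singular locus of $f^0$. By fact (b) of section 2, it is isomorphic to a
vector bundle of rank eight over the smooth part of the quadric, so it is irreducible, and $c$ does
not vanish identically on it. It is invariant under translations by $\ker\iota$. Its projection to
$\Delta$ is dense in $\nu^{-1}(W')$, by Lemma \ref{ideal}.

\begin{lemm}\label{leading}
For any $\pi$ as in {\rm (\ref{pi})}, the component $R$ of lowest weight of $f-\det\circ\,\pi$
vanishes on $Y^0$.
\end{lemm}

\begin{proof}
Let $g=\det\circ\,\pi$, and let $x\in\Lambda$ be a smooth point of the quadric. The singular loci of
$f$ and $g$ pass through $x$, with codimension at most ten. For $f$ this is Lemma \ref{system}. For
$g$ it holds because this locus contains $\pi^{-1}(\widehat Y)$, and $\pi(x)$ is a smooth point of
$\widehat Y$.

Put $f^t(u,\psi,c)=t^{-2}f(u,t\psi,t^2c)$, and define $g^t$ in the same way. Both tend to $f^0$ with
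$t$, and $f^t-g^t=t^jR+O(t^{j+1})$ for some $j\ge 1$. The Hessian of $f^0$ at $x$ has rank ten, so
we can choose affine coordinates $(y,z)$ centred at $x$, with $z\in\CC^{10}$, such that it is
nondegenerate in $z$. For small $t$, the equations $\partial_zf^t=0$ and $\partial_zg^t=0$ define
near $x$ two graphs $z=a(y,t)$ and $z=b(y,t)$, with $a-b=O(t^j)$.

For $t\ne 0$ these graphs contain the germs at $x$ of the singular loci of $f^t$ and $g^t$, and
coincide with them for reasons of dimension. A cubic form vanishes on its singular locus, so
$f^t(y,a)=g^t(y,b)=0$ identically. Since $\partial_zg^t(y,b)=0$, we have $g^t(y,a)=O(t^{2j})$. Thus
$$0=f^t(y,a)=t^jR(y,a(y,0))+O(t^{j+1}).$$
So $R$ vanishes on the graph of $a(y,0)$, which contains a neighbourhood of $x$ in $Y^0$.
\end{proof}

We now correct $\pi$ one weight at a time, starting from $\ell=0$ and $w_0=0$. We use repeatedly
that, by Lemma \ref{ideal}, no nonzero linear form vanishes on $\nu^{-1}(W')$.

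\smallskip
{\it Weight three.} The component of $f-\det\circ\,\pi$ is $c\,\beta(u,\psi)+R_3(\psi)$, with $\beta$
bilinear. It vanishes on $Y^0$. Translating by $\ker\iota$, we see that $\beta(\ker\iota,\cdot)=0$.
As $Q_W$ is nondegenerate, we can choose $\ell$ such that $\beta(u,\psi)=2Q_W(\iota u,\ell\psi)$. By
(\ref{w3}), what remains in weight three is a cubic in $\psi$ alone. It vanishes on $\nu^{-1}(W')$
by Lemma \ref{leading}. By Lemma \ref{ideal} it is of the form $\g(\ell'\psi)(\psi,\psi)$, where
$\ell'$ takes its values in $W'^{\perp}$. We replace $\ell$ by $\ell+\ell'$, and nothing remains in
weight three.

\smallskip
{\it Weight four.} The component is now $c^2\lambda(u)+c\,R_2(\psi)$. In the same way $\lambda$
vanishes on $\ker\iota$, and we choose $w_0$ such that $\lambda(u)=2Q_W(\iota u,w_0)$. This does not
affect weight three. By (\ref{w4}), what remains is the product of $c$ with a quadric in $\psi$.
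This quadric vanishes on $\nu^{-1}(W')$, so it is $\g(w_0')(\psi,\psi)$ for some
$w_0'\in W'^{\perp}$. We replace $w_0$ by $w_0+w_0'$.

\smallskip
{\it Weights five and six.} The component of weight five is the product of $c^2$ with a linear form
in $\psi$. It vanishes on $Y^0$, so it is zero. Then the last component, a multiple of $c^3$, is
zero for the same reason.

\smallskip
We have obtained $f=\det\circ\,\pi$, and we can conclude.

\begin{theo}\label{main}
Let $X\subset\PP V$ be a smooth irreducible nondegenerate complex projective variety of dimension
$n$. Suppose that $\Sec(X)$ is a cubic hypersurface, and that the secant defect $\delta$ is at least
five.
\begin{enumerate}
\item[(i)] There is a linear map $\pi:V\to\JO$ such that $\det\circ\,\pi$ is an equation of
$\Sec(X)$, and $\pi$ sends the cone over $X$ into the cone over $\OO\PP^2$.
\item[(ii)] The defect $\delta$ is at most eight.
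\item[(iii)] If $\Sec(X)$ is not a cone, or if $n\le 2\delta+10$, then $\pi$ induces a finite
morphism $X\to\OO\PP^2$. In that case $n\le 16$, and $\delta=8$ only when $X$ is the Cayley plane.
\end{enumerate}
\end{theo}

\begin{proof}
Take $x\in\Phi_p$. By Lemmas \ref{vertex} and \ref{system}, the singular locus of $f$ is smooth of
codimension ten at $x$. It contains $\pi^{-1}(\widehat Y)$, which has codimension at most ten at
$x$, so the two coincide near $x$. The cone over $X$ is irreducible, passes through $x$ and consists
of singular points of $f$. It is therefore contained in $\pi^{-1}(\widehat Y)$, and this completes
(i).

By Lemma \ref{vertex} we have $\delta+2\le\rk Q\le\dim W'\le 10$, which gives (ii). It also shows
that $\pi$ has rank $\dim W'+17\ge\delta+19$. Since $\dim V=2n+3-\delta$, we get
\begin{equation}\label{kernel}
\dim\ker\pi\le 2n-2\delta-16.
\end{equation}

If $\Sec(X)$ is not a cone, $\pi$ is injective. In general, suppose that $\pi(x)=0$ for some
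$x\in X$. Then $\pi(\hT_xX)$ is contained in the tangent cone to $\widehat Y$ at the origin, which
is $\widehat Y$ itself. By fact (c) of section 2 it has dimension at most six. So
$n+1\le 6+\dim\ker\pi$, and (\ref{kernel}) gives $n\ge 2\delta+11$. Under either hypothesis of
(iii), the centre of the projection $\pi$ is thus disjoint from $X$. Hence $X\to\OO\PP^2$ is finite
and $n\le 16$. If $\delta=8$, then (\ref{kernel}) forces $n=16$ and $\ker\pi=0$, so that $\pi$
identifies $X$ with $\OO\PP^2$.
\end{proof}

We do not know whether the extra hypothesis in (iii) can be removed.

\end{document}
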